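\documentclass[a4paper,11pt,oneside]{scrbook}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fs}{\mathscr F}
\newcommand{\af}{\mathfrak a}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Log}{\mathit{Log}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
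\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\EisH}{\Eis_{\mathrm{Harder}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bfseries Polylogarithms and Eisenstein cohomology\\[1ex]
for $GL_2$ over totally real fields: a short proof}

\vspace{1cm}
\textbf{Abstract}
\end{center}

Graf proved that the topological polylogarithm, decomposed along the central units of $GL_2$, yields Harder's Eisenstein cohomology of Hilbert-Blumenthal varieties in positive degrees, except for the spherical classes with constant coefficients. We give a short proof of this theorem in all weights and degrees. The classes are calculated only at the cusps, where a compactly supported Thom form suffices. A Hecke relation and the triangle inequality then show that they are Harder's classes. The comparison needs no polylogarithmic current, no analytic continuation and no $(\mathfrak g,K)$-cohomology.

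\tableofcontents

\chapter{Introduction and overview}

\section{Eisenstein series and Hilbert-Blumenthal varieties}\label{harder}

Let $F$ be a totally real field of degree $\xi$, with ring of integers $\Oc$ and norm $\Nm$. Let $G=\mathrm{Res}_{F/\Q}GL_2$, with center $Z$ and upper triangular subgroup $B$, and let $V=F^2$. For small compact open $K_f\subset G(\A_f)$ the space
\[
\Sc_K=K_f\,Z(\R)^0\,SO(2)^\xi\backslash G(\A)/G(\Q)
\]
is a finite union of Hilbert-Blumenthal varieties. Fix $k\ge0$ and $n\in\Z$, put $\mu=\Nm\circ\det$, and let $\Ec$ be the sheaf on $\Sc_K$ attached to $\Sym_\Q^kV\otimes\mu^{n+1}$. Cohomology has complex coefficients unless we say otherwise, and dropping $K$ means passing to the colimit. Restriction to the Borel-Serre boundary,
\[
\res:H^\bullet(\Sc,\Ec)\to H^\bullet(\partial\Sc,\Ec),
\]
commutes with $\Gc=G(\A_f)\times\pi_0(G(\R))$. Put $\Lambda^\bullet=\bigwedge^\bullet\Hom(\Oc^\times,\CC)$. Harder proved the following (\cite{Ha}, Theorems 1 and 2).

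\begin{itemize}
\item[(H1)] For $j\ge0$, constant terms identify $H^{\xi+j}(\partial\Sc,\Ec)$ with $\mathbf I\otimes\Lambda^j$, where $\mathbf I=\bigoplus_\phi I_\phi$. Here $I_\phi$ consists of the smooth functions on $\Gc$ with $\psi(gb)=\psi(g)\phi(b)$ for $b\in B(\A_f)\times\pi_0(B(\R))$. The characters $\phi$ come from algebraic Hecke characters of the diagonal torus, of a type fixed by $k$ and $n$.
\item[(H2)] Eisenstein series define a $\Gc$-equivariant section $\EisH:\im(\res)\to H^\bullet(\Sc,\Ec)$ of $\res$. Its image is the \emph{Eisenstein cohomology} $H^\bullet_{\Eis}$.
\item[(H3)] For $k=0$ the map $\res$ is onto in degrees $\xi,\dots,2\xi-2$.
\end{itemize}

Let $\delta(b)=\|t_2/t_1\|_f$, where $t_1,t_2$ are the diagonal entries of $b$. Call $\phi$ \emph{exceptional} if $\phi=\delta$ on the elements of $B(\A_f)$ of determinant one. This happens only for $k=0$. For exceptional $\phi$ the \emph{spherical function} $S(\phi)\in I_\phi$ is the one equal to $1$ on $SL_2(\hat\Oc)$. Let $\mathrm{Sph}$ be the span of the spherical functions. Define a projection $\Psi:\mathbf I\to\mathrm{Sph}$ by averaging over $SL_2(\hat\Oc)$ on the exceptional summands and by zero on the others.

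\section{Eisenstein classes from the polylogarithm}

Harder's operator is analytic. Rational classes can instead be obtained by specializing a polylogarithm. For bundles of real tori this goes back to Nori \cite{No} and to Beilinson, Kings and Levin \cite{BKL}.

Let $\Mc_K$ be defined like $\Sc_K$, with $\R_{>0}$ in place of $Z(\R)^0$. It carries a bundle of tori of dimension $2\xi$. Let $\Fs^0$ be the space of Schwartz-Bruhat functions on $V\otimes\A_f$ whose value at zero and whose integral both vanish. The polylogarithm gives a map
\[
\Eis^k:\Fs^0\otimes H^0(\Mc,\mu^n)\to H^{2\xi-1}(\Mc,\Sym^kV\otimes\mu^{n+1}).
\]
On Hilbert-Blumenthal varieties, Blotti\`ere \cite{Bl} and Kings \cite{Ki} expressed the boundary values of such classes of degree $2\xi-1$ by partial zeta values.

\section{The decomposed classes and the main theorem}

Following an idea of Kings, Graf \cite{Gr} splits the cohomology of $\Mc$ as $H^\bullet(\Sc,\Ec)\otimes\det^*\Lambda^\bullet$. The components of $\Eis^k$ are operators
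\[
\Eis^k_q:\Fs^0\otimes H^0(\Mc,\mu^n)\otimes(\Lambda^q)^*\to H^{2\xi-1-q}(\Sc,\Ec),\qquad 0\le q\le\xi-1.
\]
We give a new proof of his main result.

\begin{thm}[Graf]
The image of $\Eis^k_q$ is $\EisH(\ker\Psi\otimes\Lambda^{\xi-1-q})$. If $k>0$ or $q=0$, this is all of $H^{2\xi-1-q}_{\Eis}$. If $k=0$ and $q>0$, then
\[
H^{2\xi-1-q}_{\Eis}=\im(\Eis^0_q)\oplus\EisH(\mathrm{Sph}\otimes\Lambda^{\xi-1-q}).
\]
\end{thm}

Some comments on the statement and the proof are in order.
\begin{enumerate}
\item The maps $\Eis^k_q$ and $\res$ are defined over $\Q$. So every rational class in the image has a rational preimage, and $\EisH$ is rational on $\ker\Psi\otimes\Lambda^\bullet$. As in \cite{Gr}, no multiplicity one theorem enters.
\item The only earlier proof known to us is Graf's. It represents the polylogarithm by a current, continues it analytically and integrates it over the center. It then calculates the constant term, matches the series with Harder's in $(\mathfrak g,K)$-cohomology, and finds the image by Tate integrals. Currents are also the tool in Du's recent work on Bianchi groups \cite{Du}. We never write down a form representing the classes on $\Sc_K$ or $\Mc_K$.
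\item Of Harder's operator we use only that it is an equivariant section. Statement (H1) serves to define $\Psi$, and (H3) is needed only for the last sentence of the theorem. The other arithmetic inputs are classical: the theorems of Dirichlet and Chevalley on units, strong approximation, and the existence of a prime in every ray class. No result of \cite{Gr} is assumed.
\item The integrality results and the explicit global forms of \cite{Gr} are not part of the theorem, and we do not treat them.
\end{enumerate}

\section{Outline of the paper}

Chapter 2 constructs the polylogarithm and represents it by a Thom form over the Borel subgroup. Chapter 3 defines the decomposed classes on a connected component and obtains the adelic operators by induction. Chapter 4 contains the three steps of the proof.
\begin{enumerate}
\item For $k=\xi m$, the boundary value at the cusp $Fl$ is a non-zero multiple of the sum of $\hat f(al)\Nm(a)^{-m-2}$ over $a\in F^\times$ modulo units (Proposition \ref{constant}).
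\item There is no non-zero equivariant map from $\Fs^0$ to $\ker(\res)$ (Proposition \ref{rigid}). So our classes are Harder's lifts of their boundary values.
\item If $\hat f$ approximates the characteristic function of one orbit of vectors, the sum in the first step sees only one cusp (Proposition \ref{onto}).
\end{enumerate}

\section{Acknowledgment of sources}

The construction in Section \ref{construction} is that of \cite{BKL}. The decomposition in Chapter 3, the linear algebra at the end of Proposition \ref{constant} and the idea of rescaling in Proposition \ref{onto} are from \cite{Gr}. Summing a Thom form over a lattice and integrating over dilations is the method of Bismut and Cheeger \cite{BC} and of Bergeron, Charollois and Garc\'ia \cite{BCG}. Restricting to the boundary before calculating is the strategy of \cite{Ki}.

Separating Eisenstein from inner classes by the size of Hecke eigenvalues is the Manin-Drinfeld principle. The use of $\pi_0(G(\R))$ in the borderline case is due to Harder; see the introduction of \cite{Si}. Lemma \ref{orbit} is the classical description of the cusps of a principal congruence subgroup, and the limit that follows it takes the place of the usual M\"obius inversion. What we add is the observation that these arguments, applied directly to $\Fs^0$, replace the whole analytic comparison.

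\chapter{The topological polylogarithm}

We recall the definition of the Eisenstein classes and derive the one formula for them that we need.

\section{Notation and Fourier analysis}

The embeddings $\sigma:F\to\R$ identify $F_\R$ with $\R^\xi$. Let $F_\R^+$ be the group of totally positive elements and $F_\R^1$ its subgroup of norm one. Put $\varepsilon=\sgn\Nm\det$ and $\mathbf e(x)=e^{2\pi i\Tr x}$. The standard basis of $V$ is $e_1,e_2$.

A \emph{test function} on $F$ or $V$ is a function supported on one lattice and periodic under another. Its \emph{mean} is the sum of its values modulo a period lattice, divided by the covolume of that lattice. For a test function $h$ on $F$ and a Schwartz function $\Phi$ on $F_\R$, the Poisson formula reads
\begin{equation}\label{poisson}
\sum_{v\in F}h(v)\Phi(v)=\sum_{a\in F}\hat h(a)\hat\Phi(a).
\end{equation}
Here $\hat h(a)$ is the mean of $h(v)\mathbf e(av)$, and $\hat\Phi(a)=\int\Phi(u)\mathbf e(-au)\,du$. The same holds on $V$, with $\det(l,v)$ in place of $av$.

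The test functions on $V$ are the restrictions of the Schwartz-Bruhat functions on $V\otimes\A_f$, and $\Fs^0=\{f:f(0)=\hat f(0)=0\}$. The group $G(\Q)$ acts by $\gamma f=f\circ\gamma^{-1}$. The Fourier transform is a bijection of $\Fs^0$, and
\begin{equation}\label{adjoint}
\widehat{\gamma f}(l)=\hat f(\det(\gamma)\gamma^{-1}l)\qquad\text{if }|\Nm\det\gamma|=1.
\end{equation}

\section{Construction of the polylogarithm}\label{construction}

Let $f\in\Fs^0$, and let $\Delta\subset G(\Q)\cap\ker\varepsilon$ be a group that fixes $f$ and preserves a period lattice $L$ of $f$. Let $X$ be a contractible manifold with a free proper right action of $\Delta$. Then
\[
\Tc=(X\times V_\R)/(L\rtimes\Delta),\qquad (x,w)(l,\gamma)=(x\gamma,\gamma^{-1}(w+l)),
\]
is an oriented torus bundle over $X/\Delta$. Let $D$ be the image of $X\times\supp f$. It misses the zero section.

The local system $\Log$ is attached to $R=\prod_{k\ge0}\Sym^kV_\CC$, on which $(l,\gamma)$ acts by $r\mapsto\exp(l)\,\gamma r$. If $(l_i)$ is a basis of $L$, then $R$ is the power series ring in the elements $\exp(l_i)-1$. By the Koszul complex, $H^i(L,R)$ is $\CC$ for $i=2\xi$ and zero otherwise. The Leray spectral sequence and the Thom isomorphism therefore turn the sequence of the pair $(\Tc,\Tc\setminus D)$ into
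\[
0\to H^{2\xi-1}(\Tc\setminus D,\Log)\to H^0(D,\Log)\to\CC .
\]
The last map sums the $\Sym^0$-components over a fiber. It kills the section $v\mapsto f(v)\exp(-v)$, because $\hat f(0)=0$.

\begin{definition}
The \emph{polylogarithm} $\pol(f)$ is the unique preimage of this section. The components of its pullback along the zero section are the classes $\Eis^k(f)\in H^{2\xi-1}(\Delta,\Sym^kV_\CC)$.
\end{definition}

By uniqueness, $\pol(f)$ is compatible with pullback when we shrink $L$ or $\Delta$, or replace $X$ by a product $X\times X'$. So $\Eis^k(f)$ is independent of $L$ and $X$, is linear in $f$, and commutes with restriction to subgroups. An element $\gamma\in G(\Q)$ carries the data for $f$ to those for $\gamma f$ and multiplies the orientation by $\varepsilon(\gamma)$. Hence
\begin{equation}\label{equiv}
\Eis^k(\gamma f)=\varepsilon(\gamma)\,\gamma\Eis^k(f).
\end{equation}
For $\Q$-valued $f$ the construction works over $\Q$.

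\section{A Thom form over the Borel subgroup}

Let $B^1$ be the contractible group of matrices
\[
b=\begin{pmatrix}t_1&t_1x\\0&t_2\end{pmatrix},\qquad t_1,t_2\in F_\R^1,\quad x\in F_\R .
\]
Choose $\nu\in C_c^\infty(\R)$ with integral $1$. Let $\alpha=\bigwedge_\sigma\nu(u_\sigma)\,du_\sigma$, a form on $F_\R$, and let $\theta=\mathrm{pr}_1^*\alpha\wedge\mathrm{pr}_2^*\alpha$, a form on $V_\R$. We write $(sbv)^*\theta$ for the pullback of $\theta$ along the map $\R_{>0}\times B^1\to V_\R$, $(s,b)\mapsto sbv$, and similarly for other maps.

\begin{lemma}\label{thom}
Suppose that $\Delta$ is a cocompact subgroup of $B^1$. Up to a sign that depends only on $k$ and the orientation conventions, $\Eis^k(f)$ is represented on $B^1/\Delta$ by the fiber integral
\[
\int_{s\in\R_{>0}}\ \sum_{v\in V}f(v)\,\frac{v^k}{k!}\,(sbv)^*\theta .
\]
The integrand vanishes for large $s$ and decays rapidly as $s\to0$.
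\end{lemma}

\begin{proof}
Take $X=B^1$. Put $p_v(s,b,w)=sb(v-w)$ and
\[
\Theta=\sum_vf(v)\exp(-v)\,p_v^*\theta .
\]
The sum is locally finite, and $(l,\gamma)$ pulls $p_v$ back to $p_{\gamma v-l}$. So $\Theta$ is a closed $\Log$-valued form on $\R_{>0}\times\Tc$. If we write $\Theta=\Theta_s+ds\wedge\Theta'_s$, then $\partial_s\Theta_s=d\Theta'_s$.

Substitute $v=w+(sb)^{-1}p_v$ in $\exp(-v)$. Every coefficient of $\Theta$, and every derivative of one, becomes a finite sum of terms
\[
s^r\,c(b,w)\sum_vf(v)\,\Phi(sb(v-w)),\qquad r\in\Z,\quad c\text{ smooth},\quad\Phi\in C_c^\infty(V_\R).
\]
By the Poisson formula, the sum over $v$ is bounded by
\[
s^{-2\xi}\sum_l\bigl|\hat f(l)\,\hat\Phi(s^{-1}\det(b)^{-1}bl)\bigr|.
\]
Since $\hat f(0)=0$, this decays faster than any power of $s$ as $s\to0$, locally uniformly in $b$. Hence $\beta=\int_0^S\Theta'_s\,ds$ is smooth for every $S>0$, and $d\beta=\Theta_S$.

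As $B^1/\Delta$ is compact, we can choose $S$ such that for $s\ge S$ the form $\Theta$ is supported in a tubular neighborhood of $D$ that misses the zero section. In this neighborhood $\Theta_S$ is a Thom form times the section $f(v)\exp(-v)$. So $\beta$ is closed outside the neighborhood, and by the definition of the connecting homomorphism it represents $\pm\pol(f)$ there. Now set $w=0$.
\end{proof}

\chapter{Eisenstein classes on Hilbert-Blumenthal varieties}

We decompose the classes on one connected component. Then we express Graf's adelic operators through this decomposition.

\section{Decomposition along the units}

Let $\Gamma=\Gamma_N$ be the kernel of $GL_2(\Oc)\to GL_2(\Oc/N)$, and let $U$ be the group of units congruent to $1$ modulo $N$. We only use levels $N\ge3$ for which $U$ is totally positive. These are cofinal, since every subgroup of finite index in $\Oc^\times$ is a congruence subgroup \cite{Ch}. If $a\in F$ is an eigenvalue of an element of $\Gamma$, then $a$ is a unit and $(a-1)/N$ is integral, so $a\in U$.

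The group $\bar\Gamma=\Gamma/U$ acts freely on $\HH=Z(\R)O(2)^\xi\backslash G(\R)$, a product of $\xi$ upper half planes. The matrix $b$ of the last section maps to the point $x+iy$ with $y=t_2/t_1$.

By Dirichlet's unit theorem, $F_\R^1/U$ is a compact torus with cohomology $\Lambda^\bullet$. Fix a rational basis $\lambda_1,\dots,\lambda_{\xi-1}$ of $\Lambda^1$. Write $\lambda_J$ for the product over $J\subset\{1,\dots,\xi-1\}$, and $\lambda$ for the product of all $\lambda_i$. The same theorem gives:
\begin{itemize}
\item[(D)] A character $\prod_\sigma\sigma(u)^{a_\sigma}$ of $U$ with $a_\sigma\in\Z$ is trivial if all $a_\sigma$ agree. Otherwise it is non-trivial, and then it has no cohomology.
\end{itemize}
We have $\Sym^kV_\CC=\bigoplus\bigotimes_\sigma\Sym^{k_\sigma}\CC^2$, summed over $\sum k_\sigma=k$. By (D), only a summand with all $k_\sigma$ equal contributes to $\Ec$ or to the cohomology of $\Gamma$. If $\xi\nmid k$, all spaces in the theorem are therefore zero. From now on let $k=\xi m$, and put
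\[
E=\varepsilon\otimes\bigotimes_\sigma\Sym^m\CC^2,\qquad H^\bullet=\varinjlim_NH^\bullet(\HH/\bar\Gamma_N,E).
\]
An element $g\in G(\R)$ acts on $E$-valued forms on $\HH$ by $\omega\mapsto g\cdot r_g^*\omega$, where $r_g$ is right translation. This makes $H^\bullet$ a $G(\Q)$-module.

The class $\det^*\lambda_J$ restricts to $2^{|J|}\lambda_J$ on the center $U$ of $\Gamma$. By the Leray-Hirsch theorem, $H^\bullet(\Gamma,E)=H^\bullet(\bar\Gamma,E)\otimes\det^*\Lambda^\bullet$. So there is a unique decomposition
\begin{equation}\label{decomp}
\Eis^k(f)=\sum_J\Eis_J(f)\cup{\det}^*\lambda_J,\qquad\Eis_J:\Fs^0\to H^{2\xi-1-|J|}.
\end{equation}
The maps $\Eis_J$ are $G(\Q)$-equivariant, by \eqref{equiv} and because $\det$ is invariant under conjugation.

\section{The adelic operators}

Let $M$ be a complex representation of $G(\Q)$ in which every vector is fixed by some $\Gamma_N$. Let $\Ind M$ be the space of functions $c:\Gc\to M$ that are left invariant under an open subgroup and satisfy $c(g\gamma)=\gamma^{-1}c(g)$ for $\gamma\in G(\Q)$. The group $\Gc$ acts by left translation of the argument. We have
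\[
(\Ind M)^{K_f}=\bigoplus_{g\in K_f\backslash\Gc/G(\Q)}M^{\Gamma(g)},\qquad\Gamma(g)=g^{-1}K_fg\cap G(\Q)\subset\Gc .
\]
In particular $\Ind$ is exact. The same double cosets index the components of $\Mc_K$, which are classifying spaces for the groups $\Gamma(g)$. They also index the components $\HH/\Gamma(g)$ of $\Sc_K$. With $\chi=\varepsilon\mu^{n+1}$ we get
\[
H^\bullet(\Sc,\Ec)=\Ind(H^\bullet\otimes\chi),\qquad H^0(\Mc,\mu^n)=\Ind\mu^n .
\]
On the component of $g$, Graf's operator is by definition the construction above for the test function $f\circ g$. The orientation sheaf is identified with $\mu$ by the covolume factor $\|\det g\|_f$. Thus, up to a constant normalization,
\begin{equation}\label{adelic}
\Eis^k_q(f\otimes z\otimes\lambda_J^*)(g)=\|\det g\|_f\,z(g)\,\Eis_J(f\circ g),\qquad|J|=q .
\end{equation}
As $z$ runs through $\Ind\mu^n$, the function $\|\det\|_f\,z$ runs through $\Ind\chi$.

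\begin{lemma}\label{span}
The space $\Ind(\Fs^0\otimes\chi)$ is spanned by the functions $f_\eta(g)=\eta(g)\,f\circ g$, where $f\in\Fs^0$ and $\eta\in\Ind\chi$ is a character of $\Gc$. Consequently $\im(\Eis_q^k)$ is the sum over $|J|=q$ of the images of
\[
\Ind\Eis_J:\Ind(\Fs^0\otimes\chi)\to\Ind(H^{2\xi-1-q}\otimes\chi).
\]
\end{lemma}

\begin{proof}
One such character is $\eta_0=\varepsilon^n\|\det\|_f^{n+1}$. For $c\in\Ind(\Fs^0\otimes\chi)$, the function $g\mapsto\eta_0(g)^{-1}c(g)\circ g^{-1}$ is locally constant and right $G(\Q)$-invariant. By strong approximation for $SL_2$ and finiteness of the class number, $\Gc/\overline{G(\Q)}$ is a profinite abelian group. So this function is a finite sum of characters times elements of $\Fs^0$. The second claim follows from \eqref{adelic}.
\end{proof}

\chapter{Comparison with Harder's classes}

We calculate the boundary values of the classes $\Eis_J(f)$, show that Harder's operator recovers the classes from these values, and determine which values occur.

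\section{The cohomology of the boundary}\label{boundary}

The boundary of $\HH/\bar\Gamma$ has one component for each of the finitely many cusps $\Gamma\backslash\mathbb P^1(F)$. For $\gamma\in SL_2(F)$, the component of $F\gamma e_1$ is homotopy equivalent to $\HH/\Delta$, where $\Delta=\gamma^{-1}\Gamma\gamma\cap B(\Q)$. The diagonal entries give an exact sequence
\[
0\to\nf\to\Delta\to U\times U\to1
\]
with a lattice $\nf\subset F$. It is exact on the right because $\gamma^{-1}\Oc^2\cap Fe_1$ is a direct summand of $\gamma^{-1}\Oc^2$. So $\Delta$ is cocompact in $B^1$, and $y:\HH/\Delta\to F_\R^+/U$ is a bundle with fiber $F_\R/\nf$.

Define the \emph{constant term} $c_\infty\in\Lambda^j$ of $c\in H^{\xi+j}(\HH/\Delta,E)$ as follows. Take the coefficient of $\prod_\sigma e_{2,\sigma}^m$, which is a $\Delta$-invariant functional on $E$. Then integrate over the fiber and divide by $\vol(F_\R/\nf)$. The result does not change when the level is raised.

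\begin{lemma}
For $j\ge0$ the map $c\mapsto c_\infty$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $F_\R$ acts unipotently on $E$, the cohomology of the fiber is computed by invariant forms. It equals $\bigotimes_\sigma(\CC\,e_{1,\sigma}^m\oplus\CC\,e_{2,\sigma}^mdx_\sigma)$. An element with diagonal $(u,u^{-1})$ acts on the two lines by $\sigma(u)^m$ and $\sigma(u)^{-m-2}$. By (D), only the rows $0$ and $\xi$ of the Leray spectral sequence are non-zero. Row $0$ ends in degree $\xi-1$, and our map is the edge map to row $\xi$.
\end{proof}

Let $I$ be the space of functions $\varphi$ on $V\setminus0$ that are invariant under some $\Gamma_N$ and satisfy
\[
\varphi(al)=\Nm(a)^{m+2}\varphi(l),\qquad a\in F^\times .
\]
If $l_1,\dots,l_r$ represent the cusps of $\Gamma$, evaluation at these vectors identifies $I^\Gamma$ with $\CC^r$.

The group $B(\Q)$ multiplies constant terms by a character that does not depend on $j$. It is trivial on unipotent elements and equals $\Nm(a)^{-m-2}$ on $\diag(a,a^{-1})$. Hence sending a boundary class $c$ to the function
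\[
\gamma e_1\mapsto(\gamma^{-1}c)_\infty,\qquad\gamma\in SL_2(F),
\]
identifies the boundary cohomology in degree $\xi+j$ with $I^\Gamma\otimes\Lambda^j$. In the colimit we get $I\otimes\Lambda^j$, with $G(\Q)$ acting on the first factor. The module $\mathbf I$ of (H1) is $\Ind(I\otimes\chi)$, where $c$ corresponds to $\psi(g)=c(g)(e_1)$. Note that
\begin{equation}\label{dictionary}
c(g)(\gamma e_1)=\psi(g\gamma),\qquad\gamma\in SL_2(F).
\end{equation}

For $m=0$ and $\varphi\in I^\Gamma$, let $\tau(\varphi)$ be the integral of $\varphi\otimes\lambda$ over the boundary, divided by $\vol(\HH/\bar\Gamma)$. This functional is independent of the level and invariant under $SL_2(F)$. Since $SL_2(F)$ preserves the orientation of $\HH$, we have $\tau(\varphi)=\sum w_i\varphi(l_i)$ with non-zero real weights $w_i$ of one sign. Define a $G(\Q)$-submodule of $I$ by
\[
I^0=\ker\tau\quad\text{if }m=0,\qquad I^0=I\quad\text{if }m>0 .
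\]
By Stokes' theorem,
\begin{equation}\label{stokes}
\res(H^{2\xi-1})\subset I^0\otimes\lambda .
\end{equation}

\section{Restriction of the polylogarithmic classes to the boundary}

Let $h$ be a bounded $\Gamma$-invariant function on $V$ that is supported on a lattice. Define the \emph{horospherical map} by
\[
\rho(h)(l)=\sum_{a\in F^\times/U}h(al)\Nm(a)^{-m-2}.
\]
The series converges absolutely because $m+2\ge2$, and $\rho(h)\in I^\Gamma$. By \eqref{adjoint}, the Fourier transform is a bijection of $(\Fs^0)^\Gamma$.

\begin{proposition}\label{constant}
There are constants $\kappa_J\ne0$ such that for all $f\in(\Fs^0)^\Gamma$
\[
\res\Eis_J(f)=\kappa_J\,\rho(\hat f)\otimes\lambda_{J^c},
\]
where $J^c$ is the complement of $J$ in $\{1,\dots,\xi-1\}$.
\end{proposition}

\begin{proof}
To compare the two sides at $\gamma e_1$, we replace $f$ by $\gamma^{-1}f$ and evaluate at $e_1$. Then $f$ is fixed by the group $\Delta$ of Section \ref{boundary}. The bundle $(t_1,t_2):B^1/\Delta\to(F_\R^1/U)^2$ is the pullback of $\HH/\Delta\to F_\R^+/U$ along $y=t_2/t_1$. We define constant terms on it by the same recipe, and we calculate that of $\Eis^k(f)$.

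By Lemma \ref{thom}, the coefficient of $\prod e_{2,\sigma}^m$ is $\pm m!^{-\xi}$ times the integral over $s$ of
\[
\sum_{v=(v_1,v_2)}f(v)\Nm(v_2)^m\ \bigl(st_1(v_1+xv_2)\bigr)^*\alpha\wedge(st_2v_2)^*\alpha .
\]
We integrate over $x\in F_\R/\nf$ first. The terms with $v_2=0$ vanish, since the last factor is then a pullback along a constant map. For $v_2\ne0$, the function $f(\cdot,v_2)$ is periodic under $\nf v_2$. The sum over one coset of $\nf v_2$ unfolds the integral to
\[
\int_{x\in F_\R}\bigl(st_1(v_1+xv_2)\bigr)^*\alpha=\sgn\Nm(v_2).
\]
Let $\bar f(v_2)$ be the mean of $f(\cdot,v_2)$. The sum of $f(\cdot,v_2)$ over $F/\nf v_2$ equals $|\Nm v_2|\vol(F_\R/\nf)\bar f(v_2)$. Put $t=st_2$, $d^\times t=\bigwedge dt_\sigma/t_\sigma$ and $\Phi(u)=\prod_\sigma u_\sigma^{m+2}\nu(u_\sigma)$. After division by $\vol(F_\R/\nf)$ we are left with
\[
\Omega=\sum_{v\in F}\bar f(v)\Nm(v)^{m+1}(tv)^*\alpha=\Nm(t)^{-m-1}\sum_{v\in F}\bar f(v)\Phi(tv)\,d^\times t .
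\]
The variable $t_1$ has disappeared. So the constant term is a multiple of $t_2^*\lambda$, and the factor is $\int_{F_\R^+/U}\Omega$ up to a non-zero constant.

The Fourier transform of $\bar f$ is $a\mapsto\hat f(ae_1)$, which vanishes at $0$. Apply \eqref{poisson}, unfold, and replace $t$ by $t^{-1}$. This gives
\[
\int_{F_\R^+/U}\Omega=\sum_{a\in F^\times/U}\hat f(ae_1)\int_{F_\R^+}\hat\Phi(at)\Nm(t)^{m+2}\,d^\times t .
\]
The interchange is justified because the integral of the absolute value is $O(|\Nm a|^{-m-2})$. The last integral is a product over $\sigma$. Integrating by parts and using $\hat\nu(0)=1$, we find that its factors are
\[
(-2\pi i)^{-m-2}\int_0^\infty\hat\nu^{(m+2)}(a_\sigma t)\,t^{m+1}\,dt=\frac{(m+1)!}{(2\pi i\,a_\sigma)^{m+2}} .
\]
Thus $\Eis^k(f)$ has constant term $\kappa\,\rho(\hat f)(e_1)\,t_2^*\lambda$, with $\kappa\neq0$ independent of $f$ and $\gamma$.

Finally, $t_2^2=y\cdot\det$. Hence $t_2^*\lambda_i=\frac12(y^*\lambda_i+\det^*\lambda_i)$, and
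\[
t_2^*\lambda=2^{1-\xi}\sum_J\pm\,y^*\lambda_{J^c}\cup{\det}^*\lambda_J .
\]
By \eqref{decomp} the constant term also equals $\sum_J\pm\,y^*\Eis_J(f)_\infty\cup\det^*\lambda_J$. The classes $y^*\lambda_{J'}\cup\det^*\lambda_J$ form a basis of the cohomology of $(F_\R^1/U)^2$, so we may compare coefficients.
\end{proof}

\section{Comparison with Harder's operator}

Let $H_!^p\subset H^p$ be the kernel of $\res$. It consists of the classes represented by forms with compact support modulo some $\Gamma_N$.

Fix an $O(2)^\xi$-invariant Hermitian norm on $E$. At a point of $\HH$ represented by $g$ with all $\det g_\sigma=\pm1$, give $e\in E$ the length $|ge|$. Use the hyperbolic metric on $\HH$. For a $\Gamma$-invariant $E$-valued form $\omega$, let $\|\omega\|^2$ be the average of $|\omega|^2$ over $\HH/\bar\Gamma$. This does not depend on the level, and
\begin{equation}\label{norm}
\|\gamma\omega\|=|\Nm\det\gamma|^{m/2}\,\|\omega\|,\qquad\gamma\in G(\Q).
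\end{equation}

\begin{lemma}\label{L2}
There is an injective $G(\Q)$-equivariant linear map $c\mapsto\omega_c$ from $H_!^p$ to the space of measurable $E$-valued $p$-forms that are invariant under some $\Gamma_N$ and have finite norm.
\end{lemma}

\begin{proof}
Let $\omega_c$ be the element of least norm in the $L^2$-closure of the compactly supported representatives of $c$ of level $\Gamma$. It is an orthogonal projection of any such representative, so it is linear in $c$. Averaging over $\Gamma$ does not increase norms, so $\omega_c$ is unchanged when the level is raised. Equivariance now follows from \eqref{norm} and the uniqueness of the minimum. Pairing with a closed compactly supported $E^*$-valued form is continuous in $L^2$. So $\omega_c=0$ implies $c=0$, by Poincar\'e duality.
\end{proof}

\begin{proposition}\label{rigid}
For $p<2\xi$, every $G(\Q)$-equivariant linear map $A:\Fs^0\to H_!^p$ is zero.
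\end{proposition}

\begin{proof}
Let $f\in\Fs^0$ and $\omega=\omega_{A(f)}$. After applying a scalar matrix, we may assume that $f$ is supported on $\Oc^2$ and periodic under $N\Oc^2$. Then $f$ and $\omega$ are fixed by $\Gamma_N$. Every ray class modulo $N\infty$ contains a prime ideal. So there is a prime element $\varpi\equiv1\bmod N$ with any prescribed signs at the real places. Put $Q=|\Nm\varpi|$ and consider the $Q+1$ matrices
\[
g_a=\begin{pmatrix}\varpi&Na\\0&1\end{pmatrix},\qquad g_\infty=\begin{pmatrix}1&0\\0&\varpi\end{pmatrix},
\]
where $a$ runs through representatives of $\Oc/\varpi$, including $0$.

Each $g_a$ is congruent to $1$ modulo $N$, so $g_af$ is $f$ times the characteristic function of $g_a\Oc^2$. These $Q+1$ lattices are the preimages of the lines in $(\Oc/\varpi)^2$. A vector of $\Oc^2$ lies in all of them if it lies in $\varpi\Oc^2$, and in exactly one otherwise. Hence
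\[
\sum_ag_af=f+Q\cdot\diag(\varpi,\varpi)f ,
\]
where the sum includes $a=\infty$. The scalar matrix acts on forms by $\Nm(\varpi)^m$. Therefore
\begin{equation}\label{hecke}
\sum_ag_a\omega=\bigl(1+Q\Nm(\varpi)^m\bigr)\,\omega,\qquad\|g_a\omega\|=Q^{m/2}\|\omega\| .
\end{equation}

Let $m>0$, and take $\varpi$ totally positive. Then
\[
1+Q^{m+1}-(Q+1)Q^{m/2}=(Q^{m/2}-1)(Q^{m/2+1}-1)>0 .
\]
So \eqref{hecke} and the triangle inequality give $\omega=0$.

Let $m=0$. Then \eqref{hecke} says that $\omega$ is the average of $Q+1$ vectors of norm $\|\omega\|$ in a Hilbert space. So $g_a\omega=\omega$ for all $a$. The stabilizer of $\omega$ in $G(\R)$ is closed and contains $\Gamma_N$ and $g_0=\diag(\varpi,1)$. By conjugation it contains the upper and lower unipotent matrices with off-diagonal entry in $N\Oc[1/\varpi]$. This set is dense in $F_\R$ by strong approximation, so the stabilizer contains $SL_2(F_\R)$. It also contains the center. Since the signs of $\varpi$ were arbitrary, it is all of $G(\R)$.

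Thus $\omega$ is an invariant form with values in $E=\varepsilon$, and in particular it is smooth. Each of the $2\xi$ coordinate reflections of the tangent space at the base point is induced by an element of $O(2)^\xi$ with $\varepsilon=-1$. A form of degree less than $2\xi$ that changes sign under all these reflections is zero. So again $\omega=0$, and $A(f)=0$ by Lemma \ref{L2}.
\end{proof}

\begin{theorem}\label{compare}
We have $\Eis^k_q=\EisH\circ\res\circ\Eis^k_q$.
\end{theorem}

\begin{proof}
Let $|J|=q$. By (H2),
\[
P=(1-\EisH\circ\res)\circ\Ind\Eis_J
\]
is a $\Gc$-equivariant map from $\Ind(\Fs^0\otimes\chi)$ to $\Ind(H_!^{2\xi-1-q}\otimes\chi)$. Fix a character $\eta$ as in Lemma \ref{span} and put $A(f)=P(f_\eta)(1)$. The left translate of $f_\eta$ by $g$ is $\eta(g)(f\circ g)_\eta$, so
\[
P(f_\eta)(g)=\eta(g)\,A(f\circ g).
\]
On $G(\Q)$ we have $\eta=\chi^{-1}$, so for $g\in G(\Q)$ this identity says that $A:\Fs^0\to H_!^{2\xi-1-q}$ is equivariant. By Proposition \ref{rigid}, $A=0$. The identity then gives $P(f_\eta)=0$, and Lemma \ref{span} gives $P=0$.
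\end{proof}

\section{The image of the polylogarithmic operators}

\subsection{The image of the horospherical map}

The \emph{content} of $l\in V$ is the fractional ideal generated by its coordinates.

\begin{lemma}\label{orbit}
Let $l,l'\in V\setminus0$ have the same content $\af$, and suppose that $l'-l\in N\af\Oc^2$. Then $l'\in\Gamma l$.
\end{lemma}

\begin{proof}
Choose $u,u''\in\af^{-1}\Oc^2$ with $\det(l,u)=\det(l',u'')=1$, and put $u'=u+\det(l-l',u)\,u''$. Then $\det(l',u')=1$ and $u'-u\in N\af^{-1}\Oc^2$. Let $\gamma\in SL_2(F)$ send $(l,u)$ to $(l',u')$. For $v\in\Oc^2$ we have
\[
\gamma v-v=\det(v,u)(l'-l)+\det(l,v)(u'-u)\in N\Oc^2 .
\]
So $\gamma\in\Gamma$.
\end{proof}

\begin{proposition}\label{onto}
We have $\rho\bigl((\Fs^0)^\Gamma\bigr)=(I^0)^\Gamma$.
\end{proposition}

\begin{proof}
Let $W$ be the space of $\Gamma$-invariant test functions that vanish at $0$. We first show that $\rho(W)=I^\Gamma$.

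Let $l_i$ be one of the representatives of the cusps, and let $\af$ be its content. For $M=N\cdot j!$, let $h_j\in W$ be the characteristic function of $\Gamma l_i+M\af\Oc^2$. A vector that lies in all these sets is congruent to $l_i$ modulo $N\af\Oc^2$. Its content $\af'$ satisfies $\af'+M\af=\af$ for all these $M$, so $\af'=\af$. By Lemma \ref{orbit}, the $h_j$ decrease to the characteristic function $h$ of $\Gamma l_i$. By dominated convergence, $\rho(h_j)\to\rho(h)$. As $I^\Gamma$ has finite dimension, the subspace $\rho(W)$ is closed and contains $\rho(h)$.

Now $al_{i'}\in\Gamma l_i$ holds exactly if $i'=i$ and $a\in U$. So $\rho(h)$ is $1$ at $l_i$ and $0$ at the other representatives. Such functions span $I^\Gamma$, which proves $\rho(W)=I^\Gamma$.

The space $(\Fs^0)^\Gamma$ consists of the functions in $W$ with mean zero. For $h\in W$, the function $h(v)-2^{2\xi}h(v/2)$ has mean zero, and its image under $\rho$ is $(1-2^{-\xi m})\rho(h)$. This settles the case $m>0$.

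For $m=0$, the image of $(\Fs^0)^\Gamma$ has codimension at most one in $I^\Gamma$. By Proposition \ref{constant} for $J=\emptyset$ and by \eqref{stokes}, it lies in the hyperplane $(I^0)^\Gamma$. So the two are equal.
\end{proof}

\subsection{The spherical functions}

It remains to translate $I^0$ into the language of the introduction.

\begin{lemma}\label{spherical}
We have $\Ind(I^0\otimes\chi)=\ker\Psi$.
\end{lemma}

\begin{proof}
By \eqref{dictionary}, every $\phi$ takes the value $\Nm(a)^{m+2}$ on $\diag(a,a^{-1})$, $a\in F^\times$, whereas $\delta$ takes the value $\Nm(a)^2$. So for $m>0$ no $\phi$ is exceptional, and both sides equal $\mathbf I$.

Let $m=0$. The left side is the common kernel of the functionals $c\mapsto\tau(c(g))$, $g\in\Gc$. The function $g\mapsto\tau(c(g))$ is locally constant and right $SL_2(F)$-invariant. By strong approximation it is invariant under the normal subgroup $SL_2(\A_{F,f})$. So our functionals are $SL_2(\A_{F,f})$-invariant.

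As a representation of this group, the smooth dual of $I_\phi$ is induced from $\delta\phi^{-1}$. It has a non-zero invariant vector only if $\phi$ is exceptional. In that case an invariant functional factors through the average over $SL_2(\hat\Oc)$. Hence $\ker\Psi\subset\Ind(I^0\otimes\chi)$.

Since $\mathbf I=\ker\Psi\oplus\mathrm{Sph}$, it remains to show that any $c\in\mathrm{Sph}$ with $\tau(c(g))=0$ for all $g$ is zero. Define a positive function $S_0$ on $\Gc$ by $S_0(ub)=\delta(b)$ for $u\in SL_2(\hat\Oc)$. Each $S(\phi)$ is $S_0$ times a character of the determinant. By \eqref{dictionary}, $c(g)$ is therefore a constant multiple of the positive function $\gamma e_1\mapsto S_0(g\gamma)$. The weights of $\tau$ have one sign, so $\tau(c(g))=0$ forces $c(g)=0$.
\end{proof}

\subsection{Determination of the image}

\begin{proof}[Proof of the main theorem]
By Propositions \ref{constant} and \ref{onto}, applied at all levels, the image of $\res\circ\Eis_J$ is $I^0\otimes\lambda_{J^c}$. Apply the exact functor $\Ind(-\otimes\chi)$ and sum over $|J|=q$. Lemmas \ref{span} and \ref{spherical} give
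\[
\im(\res\circ\Eis^k_q)=\ker\Psi\otimes\Lambda^{\xi-1-q}.
\]
By Theorem \ref{compare}, $\im(\Eis^k_q)=\EisH(\ker\Psi\otimes\Lambda^{\xi-1-q})$.

If $k>0$, then $\ker\Psi\otimes\Lambda^{\xi-1-q}$ is the whole boundary cohomology in degree $2\xi-1-q$. If $k=q=0$, it contains $\im(\res)$ by \eqref{stokes}. In both cases it equals $\im(\res)$, and we obtain all of $H_{\Eis}^{2\xi-1-q}$. If $k=0$ and $q>0$, then $\im(\res)=(\ker\Psi\oplus\mathrm{Sph})\otimes\Lambda^{\xi-1-q}$ by (H3). Applying the injective map $\EisH$ gives the stated direct sum.
\end{proof}

\begin{remark}
Let $k=0$ and $q>0$. At finite level, $I^0$ imposes one condition on each connected component. So the image has codimension $\binom{\xi-1}{q}\,|\pi_0(\Sc_K)|$ in the Eisenstein cohomology of $\Sc_K$. This agrees with the description of the image in the last theorem of \cite{Gr}; the corollary following that theorem omits the binomial factor.
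\end{remark}

\end{document}
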